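# Convex morphs in n + 1 steps: a short self-contained proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Angelini, Da Lozzo, Frati, Lubiw, Patrignani and Roselli proved that any two convex drawings of an $n$-vertex plane graph are joined by a convexity-preserving morph with $O(n)$ unidirectional steps. We give a short proof from first principles, with the bound $n+1$. Flat angles and different outer polygons are allowed, and strict convexity is preserved. The proof uses no graph decomposition, no theory of 3-connectivity and no embedding theorem. It rests on one determinant expansion, which writes the area of a triangle in a barycentric drawing as an average over spanning forests.

## 1. Introduction

A planar straight-line drawing is *convex* if every face, including the outer one, is bounded by a convex polygon. Angles equal to $\pi$ are allowed; if there are none, the drawing is *strictly convex*. Drawings of the same plane graph have the same oriented facial cycles and the same outer cycle.

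A *linear step* moves each vertex at constant speed along a segment. It is *unidirectional* if all displacements are multiples of one vector.

**Theorem.** *Given two convex drawings $p,q$ of an $n$-vertex plane graph $G$, one can construct a morph from $p$ to $q$ with at most $n+1$ unidirectional steps, in which the drawing is planar and convex at every instant. If $p$ and $q$ are strictly convex, so is every drawing in the morph.*

### Previous results

Thomassen [15] proved that convex morphs exist; his construction takes exponentially many steps.

Angelini et al. [3, Theorems 4 and 5] proved the theorem with $O(n)$ steps. For strictly convex drawings with $m$ inner faces their bound is $2n+2m$. Their proof uses:

- a characterization of convex graphs by connectivity;
- an extension of the Barnette–Grünbaum decomposition;
- a strengthening of the level-drawing theorem of Hong and Nagamochi [12];
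- an induction with several cases, followed by a reduction for flat angles.

Kleist et al. [13] later derived the level-drawing ingredient from Tutte's method.

The simplest previous argument I know is that of Erickson and Lin [7]. For drawings with strictly convex faces and the *same* outer polygon, they obtain $3n-9$ steps by changing barycentric weights one edge at a time. The planarity and convexity of their intermediate drawings come from Floater's extension [8] of Tutte's spring theorem [16], which they cite.

### What is new

The proof below covers the full theorem and cites no result about graph drawings. It is simpler in three ways.

1. **One identity replaces the embedding theorems.** Much of the work in the usual proofs of Tutte's theorem goes into excluding degenerate faces by means of 3-connectivity. In a morphing problem, a convex drawing is already given. Applying the forest identity to a new drawing shows that no face is inverted. Applying it to the given drawing shows that no face collapses.
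2. **One operation moves inner and outer vertices.** Each vertex has one linear equation, and replacing that equation is a unidirectional step.
3. **No special cases remain.** Flat angles, degree-2 vertices and separation pairs need no separate treatment.

The bound $n+1$ is a by-product. In the setting of [7], the proof gives at most $n-3$ steps.

### Ideas taken from elsewhere

Morphing through barycentric weights is due to Floater and Gotsman [9], and changing the weights locally to [5, 7]. Sliding the outer polygon onto a circle is from [3], and height-preserving weights are from [13]. That unidirectional steps preserve orientations is well known [1], and the counting argument in Lemma 1 is standard (compare [11]).

Lemma 2 is a form of the all-minors matrix-tree theorem [4]. The use of planarity to fix the signs of such an expansion is familiar from total positivity [6, 10]. The link between disjoint paths and affine independence goes back to [14]. Everything we need from these sources is proved below.

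## 2. Areas certify convexity

A *placement* $r$ assigns a point $r_v\in\mathbb R^2$, written as a row vector, to each vertex $v$. Put

$$[a,b,c]_r=\det\begin{pmatrix}1&r_a\\1&r_b\\1&r_c\end{pmatrix},$$

which is twice the signed area of the triangle $r_ar_br_c$.

Orient all facial cycles, including the outer one, counterclockwise. A *facial triple* consists of three distinct vertices of one facial cycle, listed in cyclic order. In a convex drawing all facial triples have nonnegative area. The drawing is strictly convex exactly when they all have positive area.

A placement $r$ *dominates* a convex drawing $p$ if, for every facial triple,

$$[a,b,c]_r\ge0,\qquad\text{with strict inequality whenever }[a,b,c]_p>0.$$

In particular, $p$ dominates itself.

**Lemma 1.** *Let $p$ be a convex drawing of $G$.*

*(i) A placement that dominates $p$ is a convex drawing of $G$, and is strictly convex if $p$ is.*

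*(ii) If both ends of a unidirectional step dominate $p$, so does every placement during the step.*

*Proof.* (i) Let $r$ dominate $p$. Consider a facial cycle, and let $K$ be the convex hull of its vertices in $r$. For each edge $ab$ of the cycle, some vertex $c$ of the cycle has $[a,b,c]_p>0$, hence $[a,b,c]_r>0$, and none has $[a,b,c]_r<0$. So $K$ has nonempty interior, and each edge has positive length and runs counterclockwise along $\partial K$. The cycle goes around $K$ only once, since otherwise some facial triple would occupy three corners of $K$ in clockwise order. Thus each facial cycle is a counterclockwise convex polygon in $r$, strictly convex if it is so in $p$.

It remains to see that these polygons fit together. Let $D$ and $D'$ be the closed regions bounded by the outer polygons of $p$ and $r$. Define $\varphi:D\to\mathbb R^2$ by mapping each edge of $p$ linearly to its edge in $r$, and extending homeomorphically over each inner face.

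Let $x$ be a point on no edge of $r$. The winding numbers of the inner facial cycles about $x$ add up to that of the outer cycle, because inner edges cancel. Hence $x$ has one preimage if $x\in D'$, and none otherwise.

The map $\varphi$ is open on the interior of $D$. Indeed, the two faces at an inner edge go to opposite sides of it. The faces at an inner vertex go to consecutive counterclockwise sectors, which close up and so cover a neighbourhood.

If two interior points had the same image, openness would give an open set of points with two preimages, contradicting the count above. Likewise, openness and the count show that interior points go to the interior of $D'$. Finally, $\varphi$ maps $\partial D$ bijectively onto $\partial D'$. So $\varphi$ is an orientation-preserving embedding, and it carries $p$ to $r$.

(ii) Rotate the coordinates so that the step is horizontal. Then only one column of each determinant changes, so every area is an affine function of time. ∎

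## 3. Areas are averages over forests

A *system* consists of one equation for each vertex:

$$r_v=z_v\quad(v\text{ outer}),\qquad\qquad r_v=\sum_{u\sim v}\lambda_{vu}\,r_u\quad(v\text{ inner}).$$

The *pins* $z_v$ are given points. The *weights* satisfy $\lambda_{vu}\ge0$ and $\sum_u\lambda_{vu}=1$. Let $M$ be the $n\times n$ coefficient matrix. In terms of unit row vectors, its row $v$ is $e_v$ if $v$ is outer, and $\sum_u\lambda_{vu}(e_v-e_u)$ if $v$ is inner.

A *forest* $F$ chooses a neighbour $F(v)$ for every inner vertex $v$, without creating a directed cycle (cycles of length two included). Following the choices from any vertex $v$ leads to an outer vertex $v_F$, the *root* of $v$. An outer vertex is its own root. Put $\lambda(F)=\prod_{v\text{ inner}}\lambda_{vF(v)}$.

**Lemma 2.** *For every system, $\det M=\sum_F\lambda(F)$. If this is nonzero, the unique solution $r$ satisfies, for all vertices $a,b,c$,*

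$$\det M\cdot[a,b,c]_r=\sum_F\lambda(F)\,[a_F,b_F,c_F]_r.\tag{1}$$

*Proof.* Let $B$ be the $n\times3$ matrix whose row $v$ is $(1,z_v)$ for outer $v$ and zero for inner $v$. Let $S$ be the $3\times n$ matrix with rows $e_a,e_b,e_c$, and put

$$N=\begin{pmatrix}M&B\\-S&0\end{pmatrix}.$$

If $M$ is invertible, then $M^{-1}B$ has rows $(1,r_v)$, and block elimination gives

$$\det N=\det M\cdot\det(SM^{-1}B)=\det M\cdot[a,b,c]_r.\tag{2}$$

Expand $\det M$ and $\det N$ by linearity in the rows of the inner vertices. There is one term for each choice $F$ of neighbours. It has coefficient $\lambda(F)$, and its matrix has $e_v-e_{F(v)}$ in row $v$ (padded with zeros in $N$).

If $F$ has a cycle, the rows along the cycle sum to zero, and the term vanishes in both expansions.

If $F$ is a forest, its two matrices are those of the system $r_v=r_{F(v)}$ with the same pins. Listing each $F(v)$ before $v$ makes the coefficient matrix triangular with unit diagonal, so its determinant is $1$. The solution puts every vertex at the pin of its root. By (2), the larger determinant is therefore $[a_F,b_F,c_F]_r$. ∎

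Call a system *positive* if all its weights are positive and its pins draw the outer cycle as a counterclockwise strictly convex polygon.

**Lemma 3.** *Let $p$ be any convex drawing of $G$. Every positive system has an invertible matrix, and its solution $r$ dominates $p$.*

*Proof.* Since $G$ is connected, a forest exists, so $\det M>0$. Fix a facial triple $(a,b,c)$.

A term of (1) is zero if two of its roots coincide. We claim that it is positive otherwise. This is clear for a triple of the outer cycle. For a triple of an inner face, work in the drawing $p$. Join a point inside the face to $a,b,c$ by segments, and continue along $F$ to the three roots. The roots are distinct, so these arcs are disjoint apart from their common start. Three such arcs in a disc reach the boundary in the cyclic order in which they start. So $a_F,b_F,c_F$ are in counterclockwise order on the outer cycle, and their pins span positive area.

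Thus $[a,b,c]_r\ge0$, with strict inequality if some forest gives $a,b,c$ distinct roots. It remains to find such a forest when $[a,b,c]_p>0$.

All angles of $p$ at an inner vertex are at most $\pi$, so the vertex is a convex combination of its neighbours. Hence $p$ itself solves a system, possibly with some zero weights. Choose coordinates in which no edge of $p$ is horizontal. Each inner vertex then has a higher neighbour of positive weight. These choices form a forest of positive weight, so this system also has nonzero determinant.

Now apply (1) to $p$. The left side is nonzero, so some term on the right is nonzero. Its forest gives $a,b,c$ distinct roots. ∎

## 4. Proof of the theorem

We move each of $p$ and $q$, in one step, to the solution of a positive system with pins on a common circle. We then turn one system into the other, one equation at a time.

**The circle.** Let $s$ be a vertex at which the outer polygon of $p$ has angle less than $\pi$. Then $p$ lies in a closed wedge of angle less than $\pi$ with apex $p_s$. Also, $q$ lies in a closed half-plane with $q_s$ on its boundary. The wedge and the half-plane leave an unbounded open set uncovered. Pick a point $w$ in this set such that:

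- $w$ is farther from the origin than all vertices of $p$ and $q$;
- $w-p_s$ is parallel to no edge of $p$, and $w-q_s$ is parallel to no edge of $q$.

The second condition excludes only finitely many lines. Let $\Omega$ be the circle through $w$ centred at the origin.

**The first and last steps.** Rotate the coordinates so that $w-p_s$ is horizontal, and let $y_v$ be the height of $p_v$. No edge of $p$ is horizontal, so its outer polygon consists of an ascending right chain and a descending left chain.

Project the right chain horizontally to the right half of $\Omega$, and the left chain to the left half. The top and bottom vertices may go to either side. This gives distinct pins in counterclockwise order on $\Omega$. The segment from $p_s$ to $w$ does not enter the polygon, so we can take the pin of $s$ to be $w$.

An inner vertex $v$ has both higher and lower neighbours. Let $A_+$ and $A_-$ be the sums of $|y_u-y_v|$ over its higher and its lower neighbours $u$, respectively. Give each higher neighbour weight $1/A_+$ and each lower neighbour weight $1/A_-$, and rescale the weights to sum to $1$. Then $\sum_u\lambda_{vu}(y_u-y_v)=0$.

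These pins and weights form a positive system $P$; let $p'$ be its solution. The heights of $p$ satisfy the equations of $P$, so by uniqueness $p'$ has the same heights as $p$. Thus the step $p\to p'$ is unidirectional.

The same construction for $q$, in the direction $w-q_s$, gives a positive system $Q$ with solution $q'$ and a unidirectional step $q'\to q$. Both systems have their pins on $\Omega$, and both pin $s$ at $w$.

**The $n-1$ middle steps.** For each vertex other than $s$ in turn, replace its equation in $P$ by its equation in $Q$, and move linearly to the new solution.

We choose the order so that every system is positive. Take the inner vertices first, in any order. For the outer vertices other than $s$, measure angles on $\Omega$ counterclockwise from $w$. Let the old pins be at $\alpha_1<\dots<\alpha_k$ and the new pins at $\beta_1<\dots<\beta_k$, all in $(0,2\pi)$. First replace the pins with $\beta_i>\alpha_i$, in decreasing order of $i$. Then replace the rest, in increasing order of $i$. With $\gamma_i=\max(\alpha_i,\beta_i)$, every intermediate list has the form

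$$(\alpha_1,\dots,\alpha_j,\gamma_{j+1},\dots,\gamma_k)\quad\text{or}\quad(\beta_1,\dots,\beta_j,\gamma_{j+1},\dots,\gamma_k).$$

Both are strictly increasing, so every intermediate system is positive.

Let $r,r'$ be consecutive solutions, viewed as $n\times2$ matrices. Let $v$ be the vertex whose equation changed, and let $M$ be the matrix of the earlier system. Both solutions satisfy all the other equations, so $M(r'-r)$ vanishes outside row $v$. If $d\in\mathbb R^2$ is that row, then

$$r'_u-r_u=(M^{-1})_{uv}\,d\qquad\text{for every vertex }u.$$

So the step is unidirectional.

**Convexity.** We have constructed $n+1$ unidirectional steps

$$p\to p'\to\cdots\to q'\to q.$$

By Lemma 3, each placement in this list from $p'$ to $q'$ dominates both $p$ and $q$. So in every step, both ends dominate $p$ or both ends dominate $q$. By Lemma 1, the drawing is planar and convex at every instant, and strictly convex if $p$ and $q$ are.

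The construction is an algorithm: it computes the pins and weights as above and solves $n$ linear systems. ∎

**Remark.** Suppose $p$ and $q$ are strictly convex and have the same outer polygon. Each inner vertex lies in the interior of the convex hull of its neighbours, so $p$ and $q$ already solve positive systems with the same pins. One step per inner vertex then suffices, which is at most $n-3$ steps.

## 5. Linearly many steps are necessary

It is noted in [3] that the lower bound of [2] can be adapted to convex drawings. For completeness, here is a direct version of that winding argument.

**Proposition.** *For $n=3k\ge6$, there are two strictly convex drawings of an $n$-vertex plane graph such that every convex morph between them needs more than $(k-1)/24$ linear steps.*

*Proof.* Take $k$ nested triangles with vertices $(j,m)$, where $0\le j<k$ and $m\in\mathbb Z_3$, and join $(j,m)$ to $(j+1,m)$. Place $(j,m)$ at $\zeta^j\omega^m\in\mathbb C$, where $\omega=e^{2\pi i/3}$ and $\zeta$ has small modulus $\varepsilon$ and argument $\theta$.

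Every quadrilateral face is similar to $(1,\omega,\zeta\omega,\zeta)$. As $\varepsilon\to0$, its edge directions tend to $150^\circ$, $300^\circ$, $330^\circ+\theta$ and $360^\circ$. So for small $\varepsilon$, the values $\theta=0$ and $\theta=15^\circ$ give two strictly convex drawings.

In a convex morph from the first to the second, follow continuously the direction $\psi_j$ of the edge from $(j,0)$ to $(j,1)$, starting with all $\psi_j$ equal. Two consecutive such edges never point in opposite directions. Otherwise their common quadrilateral would traverse them in the same direction, and convexity would make its four vertices collinear.

Hence $\psi_{j+1}-\psi_j$ stays in $(-180^\circ,180^\circ)$ and ends at exactly $15^\circ$. So $\psi_{k-1}-\psi_0$ changes by $(k-1)\cdot15^\circ$ in total.

In one linear step, an edge vector moves along a segment that avoids $0$, so it turns by less than $180^\circ$. Each step therefore changes $\psi_{k-1}-\psi_0$ by less than $360^\circ$. ∎
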